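\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nv}{\mathsf{v}}
\newcommand{\ned}{\mathsf{e}}

\title{A Sharp Width Threshold for Rapid Bayesian Computation\\ and Estimation with Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how wide a single-hidden-layer neural network must be for its Bayesian posterior to be sampled one neuron at a time. Consider $K$ neurons with outer weights of order $1/K$, a sample of size $N$, and squared error loss with gain $\beta$. When $K^{2}/\log K\ge C\beta N$, we show that the Gibbs sampler which redraws a randomly chosen neuron contracts relative entropy by the factor $1-1/(2K)$ at every step. This holds for all data, all input dimensions, all bounded activation functions and all priors with independent neurons. The condition is sharp up to the value of $C$. With a smaller constant, sampling the posterior by any method is NP-hard, even for a prior under which redrawing one neuron is trivial.

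Thus a width of order $\sqrt{N\log N}$ suffices at constant gain. This is small enough for statistical risk control, so one and the same posterior mixes rapidly and estimates accurately. The main tool is a saddlepoint approximation with exponentially small relative error, uniformly in the dimension and in the point of evaluation. It also shows that the marginal likelihood of the network is a log-concave function of the responses.
\end{abstract}

\tableofcontents

\section{Introduction}

A single-hidden-layer neural network with $K$ neurons is a function
\begin{equation}\label{net}
 f_\theta(x)=\sum_{k=1}^K c_k\,\psi(w_k\cdot x),\qquad |c_k|\le V/K,
\end{equation}
where $\theta_k=(c_k,w_k)$ is the parameter of neuron $k$. Take inputs in $[-1,1]^d$ and interior weights with $\|w_k\|_1\le1$, and let $\mathcal F_V$ be the closed convex hull of the functions $\pm V\psi(w\cdot x)$. The statistical theory of this class is well developed. Its members are approximated by \eqref{net} with squared error $O(1/K)$ \cite{Barron93}, and least squares over networks of width about $(N/\log d)^{1/2}$ has risk of order $((\log d)/N)^{1/2}$ \cite{BK19}.

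Least squares is a non-convex problem. McDonald and Barron \cite{MB} propose to replace it by sampling from the posterior
\begin{equation}\label{post}
 P(d\theta)\propto \exp\Big(-\frac\beta2\sum_{i=1}^N\big(y_i-f_\theta(x_i)\big)^2\Big)P_0(d\theta).
\end{equation}
For the continuous uniform prior, they write $P$ as a log-concave mixture of log-concave densities when $Kd\ge C(\beta N)^2$. For a discrete uniform prior with grid spacing $1/M$, risk bounds are available when $MK$ is small compared with $N$ \cite{McD}. The two sets of conditions do not meet, and \cite{MB} leaves open whether rapid sampling and risk control can be had together.

Other sampling guarantees for Bayesian networks require great width. With outer weights of order $K^{-1/2}$, the posterior simplifies as $K\to\infty$ \cite{Hron}, and recent log-Sobolev bounds for classification apply when $K\gg N^2$ \cite{TJB}. With the scaling \eqref{net}, there are log-Sobolev inequalities for mean-field particle systems \cite{Wang,CNZ}, but their constants grow exponentially in $\beta N/K$. Yet $\beta N/K$ must be large for the neurons to learn. For bounded responses, the relative entropy of the posterior from the prior is $O(\beta N)$, so the average neuron receives only $O(\beta N/K)$ nats of information.

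We show that rapid mixing persists far into the regime where $\beta N/K$ is large. The Gibbs sampler that redraws one neuron at a time mixes in order $K$ steps, up to a logarithmic factor, as soon as
\begin{equation}\label{introcond}
 \frac{K^2}{\log K}\ \ge\ C\beta N .
\end{equation}
The constant depends only on $V$ and on the range of $\psi$. No condition is placed on the data or on $d$, and the prior of each neuron is arbitrary. We also show that \eqref{introcond} is the correct threshold, including the logarithm. If $C$ is replaced by a small enough constant, then no polynomial-time algorithm samples the posterior unless $\mathrm{NP}=\mathrm{RP}$.

At constant gain, \eqref{introcond} permits $K$ of order $\sqrt{N\log N}$, which is within logarithmic factors of the width preferred by the statistical theory. With the discrete prior we obtain a Bayes estimator that uses $O(N\log^2N)$ single-neuron draws and has risk $O((\log^2d\,\log N/N)^{1/3})$ on $\mathcal F_V$.

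The cost of a single-neuron draw remains. For the discrete prior it is polynomial when either $d$ or $M$ is fixed, and the whole procedure then runs in polynomial time. We do not obtain a cost polynomial in $d$ and $M$ jointly. As Remark \ref{parity} explains, that would contradict a standard conjecture on learning parities. The result is a Bayesian counterpart of the greedy approximation theorems \cite{Jones,Barron93,BCDD}, which reduce the fitting of a network to the fitting of one neuron.

\section{Notation}
\begin{itemize}
\item $u\cdot v=\sum_iu_iv_i$, without conjugation when the vectors are complex.
\item $\|\cdot\|$ is the Euclidean norm of a vector, the operator norm of a matrix, or the $L^2$ norm of a function of $x$ under the input distribution.
\item $D(Q\|P)$ is relative entropy. Logarithms are natural unless a base is shown.
\item $P_k$ is the marginal of $\theta_k$ under $P$, and $\theta_{-k}$ lists the other neurons.
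\item Variances of complex functions are $\Var g=E|g-Eg|^2$.
\item In the proofs, $C$ and the constants in $O(\epsilon)$ are absolute and may change from line to line. The small absolute constant $c$ is chosen after all of them.
\end{itemize}

\section{Bayesian Model and Results}

Let $(x_i,y_i)_{i=1}^N$ be data with $x_i\in[-1,1]^d$ and $y_i\in\R$. Let $\psi$ be measurable with $|\psi|\le a_0$ on $[-1,1]$, and put $C_N=\max_i|y_i|+a_0V$. Write $\ell(\theta)=\frac12\sum_i(y_i-f_\theta(x_i))^2$, so that the posterior \eqref{post} is proportional to $e^{-\beta\ell}P_0$.

One step of the \emph{Gibbs sampler} chooses $k$ uniformly and redraws $\theta_k$ from $P(\cdot\,|\,\theta_{-k})$. This conditional distribution is the posterior for one neuron fitted to the residuals left by the others.

\subsection{Choice of Prior}

We assume only that $P_0=\prod_kP_{0,k}$. The factors may differ, and they may be discrete or continuous. The outer weights may be fixed, as in \cite{MB}, or random. In particular, both priors considered in \cite{MB} are allowed. Their discrete prior makes each $w_k$ uniform on
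\[
 S^d_{1,M}=\{w\in M^{-1}\Z^d:\|w\|_1\le1\},\qquad |S^d_{1,M}|\le\min\{(2d+1)^M,(2M+1)^d\}.
\]
We allow any integer $M\ge1$. Once the values $\psi(w\cdot x_i)$ are tabulated, a Gibbs step for this prior takes $O(N|S^d_{1,M}|)$ operations.

\subsection{Rapid Mixing and Its Threshold}

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $K\ge2$, let the neurons be independent under the prior, and suppose that
\begin{equation}\label{cond}
 a_0^2V^2\beta N\le c\,\frac{K^2}{\log K}.
\end{equation}
Then for all data the law $Q^{(T)}$ of the Gibbs sampler after $T$ steps satisfies
\[
 D(Q^{(T)}\|P)\le\Big(1-\frac1{2K}\Big)^T D(Q^{(0)}\|P).
\]
Started from the prior, the sampler is within $\delta$ of the posterior in total variation once $T\ge2K\log(\beta NC_N^2/\delta^2)$. Moreover, the marginal likelihood $E_{P_0}[e^{-\beta\ell}]$ is a log-concave function of $(y_1,\dots,y_N)$.
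\end{theorem}

Only the constant in \eqref{cond} can be improved, whatever algorithm is used.

\begin{theorem}\label{hard}
Let $\psi$ be odd with $\psi(1)=a_0=1$, for example $\psi=\tanh/\tanh(1)$. Let $V=1$ and $c_k=1/K$, and let the $w_k$ be independent and uniform on $S^d_{1,1}$. Suppose a randomized algorithm, running in time polynomial in $K$ and the size of the data, samples the posterior to within total variation $1/4$ whenever
\[
 \beta N\le500\,\frac{K^2}{\log K}.
\]
Then $\mathrm{NP}=\mathrm{RP}$. This remains true if only $\beta\le1$ is allowed.
\end{theorem}
\begin{proof}
See Appendix, Section \ref{app_hard}.
\end{proof}

In Theorem \ref{hard} each neuron has just $2d+1$ states. The difficulty comes entirely from the interaction between neurons.

\subsection{Risk Control}

Now let the data be iid with $|y_i|\le b$, let $N\ge2$, and put $f(x)=E[y|x]$ and $B=b+a_0V$. Assume that $\psi'$ is $a_2$-Lipschitz on $[-1,1]$. Choose
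\[
 \beta=1/B^2,\qquad K=\big\lceil C_1\sqrt{N\log N}\,\big\rceil ,
\]
where the absolute constant $C_1$ is large enough that $N\le cK^2/\log K$. Then \eqref{cond} holds. Let each $\theta_k$ be uniform on $\{\pm V/K\}\times S$, where $S=S^d_{1,M}$. For odd $\psi$, the random signs can equivalently be fixed.

Choose $n$ uniformly from $\{0,\dots,N\}$ and run the Gibbs sampler for the first $n$ observations, from the prior, for $\lceil2K\log(NK^2)\rceil$ steps. Repeat this independently $K$ times, and let $\hat f$ be the average of the resulting networks. It is a Monte Carlo evaluation of the Ces\`aro average of the posterior means.

\begin{theorem}\label{risk}
The estimator $\hat f$ uses $O(N\log^2N)$ single-neuron draws and $O(N|S|(d+N\log^2N))$ operations in all. For every input distribution and every $\tilde f\in\mathcal F_V$,
\[
 E\|\hat f-f\|^2\le\Big(\|\tilde f-f\|+\frac{a_2V}{2M}\Big)^2+CB^2\log(2|S|)\sqrt{\frac{\log N}N}.
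\]
The term $a_2V/(2M)$ may be omitted if $\tilde f$ is a mixture of signed neurons with weights in $S$.
\end{theorem}
\begin{proof}
See Appendix, Section \ref{app_risk}.
\end{proof}

Suppose $f\in\mathcal F_V$, and regard $B$ and $a_2V$ as constants. For fixed $d$, the choice $M=\lceil N^{1/4}\rceil$ gives risk $O(d(\log N)^{3/2}/\sqrt N)$ in polynomial time. For fixed $M$, the time is polynomial in both $N$ and $d$, and the risk is $O(M^{-2}+M\log d\,\sqrt{(\log N)/N})$. Optimizing this bound over $M$ gives the rate quoted in the introduction.

\section{Posterior Densities and Rapid Mixing}

\subsection{Posterior Density}

Let $\phi_k=\phi_k(\theta_k)\in\R^N$ be the vector with entries $\sqrt\beta\,c_k\psi(w_k\cdot x_i)$. In this section and in Sections \ref{app_coef} and \ref{app_loop}, write $y$ for the vector with entries $\sqrt\beta\,y_i$. Then
\begin{equation}\label{abstract}
 P(d\theta)\propto\exp\Big(-\frac12\Big\|y-\sum_{k}\phi_k(\theta_k)\Big\|^2\Big)\prod_kP_{0,k}(d\theta_k).
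\end{equation}
This is the conditional law of $\theta$ given $Z+\sum_k\phi_k=y$, where $Z$ is an independent standard normal vector. Let $q$ be the density of $Z+\sum_k\phi_k$ under the prior. Up to a constant factor, it is the marginal likelihood.

From now on the $\phi_k$ are arbitrary maps into $\R^N$, subject to
\begin{equation}\label{standing}
 \|\phi_k\|^2\le\epsilon\le2c,\qquad K\le e^{c/\epsilon}.
\end{equation}
Condition \eqref{cond} gives this with $\epsilon=c/\log K$. The class of models \eqref{abstract} satisfying \eqref{standing} is closed under conditioning on a neuron and under reweighting the individual priors. Until the last step of the proof, we assume that each $\theta_k$ takes finitely many values, all with positive prior probability.

The interactions $\phi_k\cdot\phi_l$ are individually small, but their matrix can have norm $K\epsilon$, so $P$ is not a small perturbation of a product measure. What helps is that this matrix is positive semi-definite. When one neuron changes, the others compensate. In a normal approximation the remaining interaction is $\phi_k^TA^{-1}\phi_l$, where $A$ is the identity plus the sum of the covariances of the neurons. After centering, this kernel has operator norm at most one. To make use of it we need a very accurate form of the normal approximation.

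\subsection{Marginal Density $q(y)$}

A \emph{field} is a list $h=(h_1,\dots,h_K)$ of complex functions $h_k(\theta_k)$. For $\lambda\in\mathbb C^N$, let $\lambda\cdot\phi$ be the field with components $\lambda\cdot\phi_k$. In order to remove the last neuron continuously, introduce weights $t_1=\dots=t_{K-1}=1$ and $t_K=t$. Where $t$ is not mentioned, it equals $1$. Define
\[
 \Lambda(h)=\sum_kt_k\log E_{P_0}[e^{h_k}],\qquad
 \kappa_j(h)=\nabla_\lambda^j\Lambda(h+\lambda\cdot\phi)\big|_{\lambda=0},\qquad
 A(h)=I+\kappa_2(h).
\]
Thus $\kappa_j$ is the cumulant tensor of order $j$ under the tilted prior. We only use fields near a real field, where logarithms are defined by continuation.

Take $\nv$ numbered vertices carrying $j_1,\dots,j_\nv$ numbered half-edges. A pairing $G$ of the half-edges is a graph with $\ned=\frac12\sum_aj_a$ edges, possibly with loops and multiple edges. Its value $\val(G)$ is obtained by placing $\kappa_{j_a}$ at vertex $a$, placing $-A^{-1}$ on each edge, and contracting all indices. A \emph{bridge} is an edge that lies on no cycle. Set $\Gamma_1(h)=-\frac12\log\det A(h)$, and for $L\ge2$ set
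\begin{equation}\label{GammaL}
 \Gamma_L(h)=\sum_{\nv\ge1}\frac1{\nv!}\sum_{j_1,\dots,j_\nv\ge3}\frac1{j_1!\cdots j_\nv!}\sum_G\val(G),
\end{equation}
where $G$ runs over the connected pairings with no bridge and with $\ned-\nv+1=L$. The sum is finite, because $2\ned\ge3\nv$ forces $\nv\le2L-2$ and $\ned\le3L-3$.

The exclusion of bridges makes it possible to bound these coefficients independently of $K$ and $N$. Given a real field $h^0$, let $\nu_k$ be the probability measure proportional to $e^{h_k^0}P_{0,k}$, and put
\[
 \|g\|_\nu^2=\sum_k\Var_{\nu_k}[g_k],\qquad A_0=I+\sum_k\Cov_{\nu_k}[\phi_k].
\]
Write $\partial_g$ for the derivative with respect to $h$ in the direction of a field $g$.

\begin{lemma}\label{coef}
Let $|t|\le2$ and $|h_k-h_k^0|\le\sqrt\epsilon$ for all $k$. Then $\|A_0^{-1/2}A(h)A_0^{-1/2}-I\|\le C\sqrt\epsilon$. There is an absolute constant $C_0$ such that for all $L\ge1$ and all fields $g,g'$,
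\[
 |\partial_g\partial_{g'}\Gamma_L(h)|\le(C_0\epsilon L)^L\|g\|_\nu\|g'\|_\nu,\qquad
 |\partial_t\Gamma_L(h)|\le(C_0\epsilon L)^L .
\]
\end{lemma}
\begin{proof}
See Appendix, Section \ref{app_coef}.
\end{proof}

We truncate at $m=\lfloor1/(4C_0\epsilon)\rfloor$. If $c$ is small enough, \eqref{standing} gives
\begin{equation}\label{trunc}
 \sum_{L=1}^m(2C_0\epsilon L)^L\le8C_0\epsilon,\qquad \eta:=6K2^{-m}\le(\epsilon/K)^6 .
\end{equation}
For complex $z,t$ of modulus at most $2$, define
\[
 \Gamma^{z,t}(\lambda)=\frac12\lambda\cdot\lambda+\Lambda(\lambda\cdot\phi)+\sum_{L=1}^mz^L\,\Gamma_L(\lambda\cdot\phi).
\]
Let $\lambda_0$ be real and take $h^0=\lambda_0\cdot\phi$. Since $\|u\cdot\phi\|_\nu\le\|A_0^{1/2}u\|$, Lemma \ref{coef} and \eqref{trunc} give
\begin{equation}\label{hess}
 \big\|A_0^{-1/2}\,\nabla^2\Gamma^{z,t}(\lambda)\,A_0^{-1/2}-I\big\|\le\frac12
 \qquad\text{for complex $\lambda$ with }\|\lambda-\lambda_0\|\le1 .
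\end{equation}
In particular, for real arguments $\frac12I\preceq\nabla^2\Gamma^{z,t}\preceq3KI$. For real $z,t,y$ we may therefore define
\[
 W^{z,t}(y)=\min_{\lambda\in\R^N}\big\{\Gamma^{z,t}(\lambda)-\lambda\cdot y\big\},\qquad W=W^{1,1}.
\]
The minimizer is unique and is a $2$-Lipschitz function of $y$. Note that $W^{1,0}$ is the function $W$ for the first $K-1$ neurons.

These functions arise in a classical expansion, in which the model is fixed and is replicated many times. For $t\in\{0,1/n\}$, let $q_{n,t}$ be the density of the independent sum of $n$ copies of each of $Z,\phi_1,\dots,\phi_{K-1}$ and $nt$ copies of $\phi_K$.

\begin{lemma}\label{loop}
As $n\to\infty$, uniformly for $t\in\{0,1/n\}$ and for $y$ in a compact set,
\[
 \log\big[(2\pi n)^{N/2}q_{n,t}(ny)\big]=nW^{1/n,t}(y)+O(n^{-m}).
\]
The implied constant may depend on the model, on $m$ and on the compact set.
\end{lemma}
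\begin{proof}
See Appendix, Section \ref{app_loop}.
\end{proof}

We need the case $n=1$, about which Lemma \ref{loop} says nothing directly. We use it only to show that a certain analytic function vanishes to order $m$ at the origin. The Schwarz lemma then shows that $e^W$ almost obeys the convolution identity that $q$ obeys exactly.

\begin{lemma}\label{onestep}
Let $y\in\R^N$ and let $\lambda_0$ be the minimizer defining $W(y)$. Then
\begin{gather}
 W^{1,0}(y-\phi_K)-W(y)=\lambda_0\cdot\phi_K-\log E_{P_0}[e^{\lambda_0\cdot\phi_K}]+O(\epsilon),\label{step1}\\
 \big|E_{P_0}\big[e^{W^{1,0}(y-\phi_K)-W(y)}\big]-1\big|\le3\cdot2^{-m}.\label{step2}
\end{gather}
\end{lemma}
\begin{proof}
For $|z|<2$ put $y_z=\nabla\Gamma^{z,z}(\lambda_0)$, so that $y_1=y$. Write $\Gamma^{z,z}=\Gamma^{z,0}+z\Delta_z$, where $\Delta_z$ is the average of $\partial_t\Gamma^{z,t}$ over the segment from $t=0$ to $t=z$. By Lemma \ref{coef} and \eqref{trunc},
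\[
 \Delta_z(\lambda)=\log E_{P_0}[e^{\lambda\cdot\phi_K}]+O(\epsilon)\qquad\text{for }\|\lambda-\lambda_0\|\le1 .
\]
Cauchy's estimate applied to the error term gives $\|\nabla\Delta_z(\lambda_0)\|\le C\sqrt\epsilon$. Fix a value of $\theta_K$ and let $b_z=A_0^{-1/2}(\nabla\Delta_z(\lambda_0)-\phi_K)$. Then $\|b_z\|\le C\sqrt\epsilon$ and
\begin{equation}\label{shift}
 y_z-z\phi_K=\nabla\Gamma^{z,0}(\lambda_0)+zA_0^{1/2}b_z .
\end{equation}
On the complex unit ball define
\[
 F_z(u)=\Gamma^{z,0}(\lambda_0+A_0^{-1/2}u)-\Gamma^{z,0}(\lambda_0)-\nabla\Gamma^{z,0}(\lambda_0)\cdot A_0^{-1/2}u .
\]
By \eqref{hess}, $|F_z(u)|\le\|u\|^2$, and the map $u\mapsto u-\nabla F_z(u)+zb_z$ is a $\frac12$-contraction of the ball into itself. Its fixed point $u_z$ is analytic in $z$, being a uniform limit of iterates. It satisfies $\nabla F_z(u_z)=zb_z$ and $\|u_z\|\le2|z|\|b_z\|$. Hence
\[
 H(z)=\lambda_0\cdot\phi_K-\Delta_z(\lambda_0)+F_z(u_z)/z-b_z\cdot u_z
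\]
is analytic for $|z|<2$, with a removable singularity at $0$, and
\begin{equation}\label{Hbound}
 H(z)=\lambda_0\cdot\phi_K-\log E_{P_0}[e^{\lambda_0\cdot\phi_K}]+O(\epsilon).
\end{equation}
For real $z\in(0,1]$ the vector $u_z$ is real. By \eqref{shift}, $\lambda_0+A_0^{-1/2}u_z$ is the minimizer defining $W^{z,0}(y_z-z\phi_K)$, while $\lambda_0$ is the minimizer defining $W^{z,z}(y_z)$. Substitution gives
\begin{equation}\label{Hreal}
 H(z)=\frac1z\big[W^{z,0}(y_z-z\phi_K)-W^{z,z}(y_z)\big].
\end{equation}
Taking $z=1$ proves \eqref{step1}.

Let $R(z)=E_{P_0}[e^{H(z)}]$. It is analytic for $|z|<2$, and $|R|\le2$ there by \eqref{Hbound}. The replicated densities satisfy the exact identity
\[
 q_{n,1/n}(ny_{1/n})=E_{P_0}\big[q_{n,0}(ny_{1/n}-\phi_K)\big].
\]
The points $y_{1/n}$ are bounded, so Lemma \ref{loop} and \eqref{Hreal} turn this into $R(1/n)=1+O(n^{-m})$. Therefore $R-1$ has a zero of order at least $m$ at the origin. The Schwarz lemma on the disc of radius $2$ gives $|R(1)-1|\le3\cdot2^{-m}$, which is \eqref{step2}.
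\end{proof}

\begin{theorem}\label{saddle}
Assume \eqref{standing}. For every $y\in\R^N$,
\[
 \big|\log\big[(2\pi)^{N/2}q(y)\big]-W(y)\big|\le\eta .
\]
Let $\lambda_0$ be the minimizer defining $W(y)$, and let $\nu_k\propto e^{\lambda_0\cdot\phi_k}P_{0,k}$. Then the posterior marginals satisfy $e^{-C\epsilon}\nu_k\le P_k\le e^{C\epsilon}\nu_k$.
\end{theorem}
\begin{proof}
We use induction on $K$, with $\epsilon$ and $m$ fixed. With no neurons, $W(y)=-\|y\|^2/2$ and there is no error. Let $q^-$ be the density for the first $K-1$ neurons. By the induction hypothesis, $(2\pi)^{N/2}q^-$ is everywhere within a factor $\exp(6(K-1)2^{-m})$ of $\exp W^{1,0}$. Now $q(y)=E_{P_0}[q^-(y-\phi_K)]$, and averaging preserves a uniform relative error. By \eqref{step2}, the logarithmic error grows by at most $6\cdot2^{-m}$. This proves the first claim.

The density of $P_K$ with respect to $P_{0,K}$ is $q^-(y-\phi_K)/q(y)$. So the second claim for $k=K$ follows from the first and \eqref{step1}. It holds for every $k$ because $\Gamma^{1,1}$ does not depend on the order of the neurons.
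\end{proof}

\subsection{Posterior Covariance Control}

The error $\eta$ is so small that second derivatives can be read from the approximation.

\begin{theorem}\label{cov}
Assume \eqref{standing}. For every $y$ and all real functions $g_k(\theta_k)$,
\begin{equation}\label{SI}
 \Var_P\Big[\sum_kg_k\Big]\le(1+C\epsilon)\sum_k\Var_P[g_k].
\end{equation}
Also $\Cov_P[\sum_k\phi_k]\preceq I$, and $q$ is log-concave.
\end{theorem}
\begin{proof}
First let $|g_k|\le1$ for all $k$. Put $X=\sum_kg_k$ and $\sigma^2=\Var_P[X]\le K^2$, and let $\mathcal L(r)=\log E_P[e^{rX}]$. Fix $s=\epsilon/K$. With $X'$ an independent copy of $X$,
\begin{equation}\label{cosh}
 \mathcal L(s)+\mathcal L(-s)=\log E\cosh(s(X-X'))\ge\log(1+s^2\sigma^2)\ge(1-\epsilon^2)s^2\sigma^2 .
\end{equation}
Let $\lambda_0$ be as in Theorem \ref{saddle}, and let $U(r)$ be the value of $\Lambda+\sum_{L\le m}\Gamma_L$ at the field $\lambda_0\cdot\phi+rg$. Let $q^{(r)}$ be the marginal density for the priors proportional to $e^{rg_k}P_{0,k}$. Then $e^{\mathcal L(r)}=e^{\Lambda(rg)}q^{(r)}(y)/q(y)$. Apply Theorem \ref{saddle} to both densities, using $\lambda_0$ as a trial point in the minimum for $q^{(r)}$. This gives
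\[
 \mathcal L(r)\le U(r)-U(0)+2\eta .
\]
By Lemma \ref{coef} with $h^0=\lambda_0\cdot\phi+rg$, the derivative $U''(r)$ is at most $1+C\epsilon$ times the sum of the variances of the $g_k$ under the corresponding tilted priors. For $|r|\le s$, these priors are at most $e^{C\epsilon}P_k$ by Theorem \ref{saddle}. So $U''(r)\le(1+C\epsilon)\sum_k\Var_P[g_k]$, and \eqref{cosh} and \eqref{trunc} yield
\begin{equation}\label{SIbounded}
 \sigma^2\le(1+C\epsilon)\sum_k\Var_P[g_k]+8(\epsilon/K)^4 .
\end{equation}

To remove the additive term, we first show that $P_l(\cdot\,|\,\theta_k)\le2P_l$ for $l\ne k$. Given $\theta_k$, the other neurons form a model with observation $y-\phi_k(\theta_k)$. Changing $\theta_k$ moves this observation by at most $2\sqrt\epsilon$, and hence moves the minimizer by at most $4\sqrt\epsilon$. By Theorem \ref{saddle}, the conditional marginal of $\theta_l$ changes by a factor of at most $e^{C\epsilon}\le2$. Averaging over the changed value gives the claim.

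Let $\alpha$ be the largest possible ratio of $\Var_P[\sum_kg_k]$ to $\sum_k\Var_P[g_k]$. Choose a maximizer with $E_P[g_k]=0$ and $\max_k\max|g_k|=1$. It satisfies the eigenvalue equation
\[
 (\alpha-1)g_k=\sum_{l\ne k}E_P[g_l\,|\,\theta_k].
\]
Thus $\alpha-1\le2\sum_lE_P|g_l|\le2(K\sum_l\Var_P[g_l])^{1/2}$. If $\alpha>1+\epsilon$, it follows that $\sum_l\Var_P[g_l]\ge\epsilon^2/(4K)$, and \eqref{SIbounded} then gives $\alpha\le1+C\epsilon$. This proves \eqref{SI}.

Finally take $g=u\cdot\phi$ for a unit vector $u$. Since $\nabla^2W\preceq-I/(3K)$, Theorem \ref{saddle} gives
\[
 \mathcal L(s)+\mathcal L(-s)-s^2=\log\frac{q(y+su)\,q(y-su)}{q(y)^2}\le-\frac{s^2}{3K}+4\eta\le-\frac{s^2}{4K}.
\]
By \eqref{cosh}, $1+s^2\sigma^2\le\exp(s^2-s^2/(4K))$, so $\sigma^2\le1-1/(4K)+s^2<1$. Log-concavity follows from $\nabla^2\log q=\Cov_P[\sum_k\phi_k]-I$.
\end{proof}

\subsection{Entropy Contraction}

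Inequality \eqref{SI} is a spectral independence bound \cite{ALO}. It holds under every reweighting of the individual priors, so the argument of \cite{AJKPV} converts it into a statement about entropy. We include that argument for completeness.

\begin{theorem}\label{tensor}
Assume \eqref{standing}, and allow the $\theta_k$ to take values in arbitrary standard Borel spaces. For every $Q$ with $D(Q\|P)<\infty$,
\begin{equation}\label{AT}
 D(Q\|P)\le2\sum_{k}E_Q\big[D\big(Q(\cdot\,|\,\theta_{-k})\,\|\,P(\cdot\,|\,\theta_{-k})\big)\big].
\end{equation}
Moreover, $q$ is log-concave.
\end{theorem}
\begin{proof}
Begin with finite spaces, where by continuity we may take $Q$ to have full support. Let $\alpha=1+C\epsilon$ be the constant in \eqref{SI}. For positive functions $r_k(\theta_k)$, put $\Phi(r)=\log E_P[\prod_kr_k^{1/\alpha}]$. The second derivative of $\Phi$ in the direction $(r_kg_k)_k$ is
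\[
 \alpha^{-2}\Var\Big[\sum_kg_k\Big]-\alpha^{-1}\sum_kE[g_k^2],
\]
computed under the measure proportional to $P\prod_kr_k^{1/\alpha}$. That measure is again of the form \eqref{abstract}, so $\Phi$ is concave by \eqref{SI}. Comparison with the tangent at $r=1$ gives $\Phi(r)\le\alpha^{-1}\sum_k(E_P[r_k]-1)$, and the right side vanishes for $r_k=dQ_k/dP_k$. The variational inequality $E_Q[X]\le D(Q\|P)+\log E_P[e^X]$, with $X=\alpha^{-1}\sum_k\log r_k$, then gives
\begin{equation}\label{EI}
 \sum_kD(Q_k\|P_k)\le\alpha D(Q\|P).
\end{equation}

Let $\gamma_n$ be the best constant in place of $2$ in \eqref{AT} over all finite models with $n\le K$ neurons and $\|\phi_k\|^2\le\epsilon$. Clearly $\gamma_1=1$. Write $\mathcal E$ for the sum in \eqref{AT}. For a model with $n$ neurons, expand $D(Q\|P)$ by the chain rule, conditioning on $\theta_k$, and sum over $k$. By \eqref{EI},
\[
 nD(Q\|P)\le\alpha D(Q\|P)+(n-1)\gamma_{n-1}\mathcal E .
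\]
Therefore
\[
 \gamma_K\le\prod_{j=1}^{K-1}\Big(1-\frac{C\epsilon}j\Big)^{-1}\le e^{2C\epsilon(1+\log K)}\le e^{6Cc}\le2 .
\]

For general spaces, put $F=dQ/dP$, and let $E_k$ denote conditional expectation under $P$ given $\theta_{-k}$. In homogeneous form, \eqref{AT} reads
\[
 E_P[F\log F]-E_P[F]\log E_P[F]\le2\sum_kE_P\big[F\log F-E_kF\log E_kF\big].
\]
The finite case proves this when $F$ and the $\phi_k$ are constant on the cells of a finite product partition. Approximate the $\phi_k$ uniformly, and a bounded $F$ boundedly in $P_0$-probability, by such functions. Both sides converge. Unbounded $F$ is handled by truncation and dominated convergence. The same approximation makes $q$ a pointwise limit of log-concave densities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Redrawing neuron $k$ lowers $D(Q\|P)$ by exactly the $k$th term of the sum in \eqref{AT}. By convexity of relative entropy, a step with random $k$ lowers it by at least $D(Q\|P)/(2K)$. At the start,
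\[
 D(P_0\|P)=\beta E_{P_0}[\ell]+\log E_{P_0}[e^{-\beta\ell}]\le\beta NC_N^2/2 .
\]
Pinsker's inequality gives the bound in total variation. The log-concavity is part of Theorem \ref{tensor}.
\end{proof}

\begin{remark}
Theorem \ref{tensor} uses nothing about the form of the $\phi_k$. It applies to additive models whose bounded components are regression trees or deep subnetworks. Taking $V=\sqrt K$ covers outer weights $\pm K^{-1/2}$ when $K/\log K\ge Ca_0^2\beta N$. Also, if every single-neuron conditional satisfies a log-Sobolev inequality with a common constant, then \eqref{AT} gives one for the posterior with twice that constant.
\end{remark}

\begin{remark}\label{ising}
Consider an Ising model with weights $\exp(\frac12\sigma^TJ\sigma+h\cdot\sigma)$ on $\{\pm1\}^K$, where $J$ has zero diagonal and largest eigenvalue at most $\epsilon=c/\log K$. Then $\epsilon I-J$ is the Gram matrix of vectors $v_k$ with $\|v_k\|^2=\epsilon$. Taking $\phi_k=\sigma_kv_k$ shows that \eqref{AT} holds, whatever the number and size of the negative eigenvalues of $J$.
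\end{remark}

\begin{remark}\label{parity}
Suppose $\psi$ is continuous and is not a polynomial on $[-1,1]$. Then it has a nonzero finite difference of every order $j$. So for suitable $u,a$ with $|u|+j|a|\le1$, the function
\[
 \sum_{s\in\{\pm1\}^j}s_1\cdots s_j\,\psi\big(ux_1+a(s_1x_{i_1}+\dots+s_jx_{i_j})\big)
\]
is a nonzero multiple of $x_{i_1}\cdots x_{i_j}$ on the sign vectors with $x_1=1$. These parities therefore lie in $\mathcal F_V$ with $V$ independent of $d$. An estimator attaining risk $\delta$ on $\mathcal F_V$ in time polynomial in $d$, $V$ and $1/\delta$ would learn noisy parities of $j$ variables in time $C_jd^{O(1)}$, with an exponent independent of $j$. This is conjectured to be impossible. Reductions of this kind are well known; see \cite{GKKT}.
\end{remark}

\section{Discussion}

The log-concave coupling of \cite{MB} attaches an auxiliary variable to each pair of an observation and a neuron. Its purpose is to remove the non-concavity caused by $\psi''$, and the concentration of the prior then controls the auxiliary variables. Here we leave the non-concavity inside the single-neuron problem and use the convexity of the loss as a function of the network output. This is why no smoothness of $\psi$ and no concentration of the prior are needed. The same convexity underlies the mean-field results of Wang \cite{Wang} and of Chewi, Nitanda and Zhang \cite{CNZ}, which cover more general losses. Wang also passes from one particle to many, but requires the number of particles to exceed a power of the single-particle log-Sobolev constant, which can be exponentially large in $\beta N/K$.

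The closest mixing results concern Ising models. The spectral conditions of \cite{BB,EKZ} bound the interaction matrix on both sides, which here amounts in the worst case to $K\ge C\beta N$. Negative eigenvalues are allowed in \cite{KLR,AKV} at a cost exponential in their sum. Mikulincer and Sohn \cite{MS} treat one large negative eigenvalue by a normal approximation, and our argument shares their view that such a direction should be handled as nearly Gaussian.

Guo, Spielman and Zhang \cite{GSZ} recently proved a spectral gap for Ising models whenever the entrywise $\tanh$ of $J$ has largest eigenvalue below one, with extensions to other spin systems. In particular, they handle the weights $\prod_{k<l}(1-\sigma_k\sigma_l\,v_k\cdot v_l)$ for vectors of constant length. These weights agree with a Gaussian likelihood only to leading order. For neurons with two states, the bound $|\tanh u-u|\le|u|^3/3$ verifies their criterion when $K$ is at least of order $(\beta N)^{3/5}$. Theorems \ref{main} and \ref{hard} locate the threshold for the Gaussian likelihood itself, with arbitrary neurons. In that setting, vectors of small constant length already give an NP-hard problem.

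The expansion we use is classical. Its first terms are the saddlepoint approximation of Daniels \cite{Daniels}. Its arrangement as a Legendre transform of a sum over bridgeless graphs is the effective action of field theory \cite{Jackiw,Etingof}, a relative of Plefka's expansion for spin glasses \cite{Plefka}. That graph sums without bridges are controlled by operator norms is a theme of Mingo and Speicher \cite{MiSp}. Existing high-dimensional saddlepoint bounds, such as \cite{Kats}, ask for the number of summands to be large compared with the dimension. Here there are only about $\sqrt N$ summands in dimension $N$. The additional steps are the gain of a factor $\epsilon$ for each independent cycle in Lemma \ref{coef}, and the use of convolution, one neuron at a time, to turn a divergent series into a uniform bound.

The hard instances show what the series misses. A sum of neurons can lie on a lattice of spacing about $\sqrt\epsilon$. Gaussian noise hides the lattice up to a relative error of order $e^{-C/\epsilon}$, which no power of $\epsilon$ detects. When $\epsilon$ exceeds a constant times $1/\log K$, polynomially many such errors can add up to a deep periodic potential, and the posterior then encodes integer variables. The mechanism is a mean-field form of the localization of integer-valued Gaussian fields \cite{GM}.

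\section{Conclusion and Future Work}

For networks with $K^2/\log K\ge C\beta N$, posterior sampling reduces to a nearly linear number of single-neuron draws, and below this order of width it is NP-hard in the worst case. The threshold is low enough that the discrete prior of \cite{MB} has rapid mixing and risk control simultaneously.

Several questions remain. Our proof uses the Gaussian form of the likelihood, and we do not know the threshold for logistic loss. The hard designs are highly structured, so narrower networks may be tractable for random designs. Finally, it would be valuable to find conditions on the data under which the single-neuron draws made by the sampler take time polynomial in both $d$ and $M$.

\section{Appendix}

\subsection{Proofs of the Bounds on the Coefficients}\label{app_coef}

We first bound integrals over bridgeless graphs. We use Grothendieck's inequality in the following form \cite{Haagerup}. For a finite complex matrix $(F_{ij})$ and complex vectors $u_i,u'_j$ of norm at most one,
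\begin{equation}\label{groth}
 \Big|\sum_{i,j}F_{ij}\,u_i\cdot u'_j\Big|\le2\sup\Big|\sum_{i,j}F_{ij}\,\zeta_i\zeta'_j\Big|,
\end{equation}
where the supremum is over complex scalars of modulus at most one.

\begin{lemma}\label{graph}
Let $G$ be a connected bridgeless graph with $\nv$ vertices and $\ned$ edges, and let $L=\ned-\nv+1$. Give each vertex $a$ a measure $\pi_a$ on a finite set, and a function $\gamma_a$ on that set with $|\gamma_a|\le1$. Give each half-edge $i$ at $a$ a function $v_i(\omega_a)\in\R^N$ with $\|v_i\|\le2\sqrt\epsilon$ and $\int v_iv_i^Td\pi_a\preceq I$. Let $H$ be a complex symmetric matrix with $\|H\|\le2$. Then for any vertices $b,b'$, possibly equal, and any functions $F,F'$,
\[
 \Big|\int F(\omega_b)F'(\omega_{b'})\prod_{\text{edges }\{i,i'\}}v_i^THv_{i'}\ \prod_a\gamma_a\,d\pi_a\Big|
 \le2^{\ned}(8\epsilon)^L\|F\|_{L^2(\pi_b)}\|F'\|_{L^2(\pi_{b'})} .
\]
\end{lemma}
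\begin{proof}
Start from a simple path joining $b$ to $b'$, which is a single vertex if $b=b'$. We build $G$ from it by adding ears. If the current subgraph is not all of $G$, some unused edge meets it. That edge lies on a cycle. Follow the cycle from the subgraph along this edge until it first returns to the subgraph, and add the edges and vertices traversed. Each ear increases the number of edges minus the number of vertices by one, so there are $L$ ears. We prove the bound for each subgraph in turn, for all choices of the $\gamma_a$.

By Cauchy--Schwarz,
\[
 \Big\|\int F\gamma_bv_i\,d\pi_b\Big\|\le\|F\|_{L^2(\pi_b)},\qquad \Big\|\int\gamma_av_iv_{i'}^T\,d\pi_a\Big\|\le1 .
\]
This proves the bound for the initial path. For a single vertex it is Cauchy--Schwarz itself.

Now add an ear with $l$ edges and end vertices $a,a'$. Integrating its interior vertices leaves a factor $v_i(\omega_a)^TH'v_{i'}(\omega_{a'})$ with $\|H'\|\le2^l$. If $a=a'$, this is a function of $\omega_a$ bounded by $4\epsilon2^l$, and after scaling it is absorbed into $\gamma_a$. If $a\ne a'$, integrate all variables other than $\omega_a,\omega_{a'}$ and apply \eqref{groth}. The factor is replaced by $8\epsilon2^l\zeta(\omega_a)\zeta'(\omega_{a'})$, and $\zeta,\zeta'$ are absorbed into $\gamma_a,\gamma_{a'}$. In either case the bound is multiplied by at most $8\epsilon2^l$.
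\end{proof}

\begin{proof}[Proof of Lemma \ref{coef}]
The complex measure $e^{h_k}P_{0,k}/E_{P_0}[e^{h_k}]$ has a density $\rho_k$ with respect to $\nu_k$, and $|\rho_k-1|\le C\sqrt\epsilon\le1$. Let a bar denote centering under $\nu_k$. The covariance of $g_k$ and $g_k'$ under the complex measure is
\[
 E_{\nu_k}[\rho_k\bar g_k\bar g_k']-E_{\nu_k}[(\rho_k-1)\bar g_k]\,E_{\nu_k}[(\rho_k-1)\bar g_k'].
\]
It differs from $E_{\nu_k}[\bar g_k\bar g'_k]$ by at most $C\sqrt\epsilon\,(\Var_{\nu_k}[g_k]\Var_{\nu_k}[g'_k])^{1/2}$. Take linear functions of $\phi_k$ and sum over $k$. Changing $t$ from $1$ alters $A$ by at most $C\epsilon$ in norm. This proves the first claim, and shows that $H=-A_0^{1/2}A^{-1}A_0^{1/2}$ has norm at most $2$.

\emph{Cumulants as integrals.} Joint cumulants of order $j\ge2$ are unchanged by centering. So for fields $g^1,\dots,g^j$, the moment-cumulant formula gives
\[
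 \partial_{g^1}\cdots\partial_{g^j}\Lambda(h)=\sum_kt_k\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{I\in\sigma}E_{\nu_k}\Big[\rho_k\prod_{i\in I}\bar g_k^i\Big],
\]
where $\sigma$ runs over the partitions of $\{1,\dots,j\}$. Define a measure $\pi^{(j)}$ on tuples $\omega=(k,\sigma,\omega^1,\dots,\omega^j)$ as follows. The index $k$ has counting measure. The partition $\sigma$ has probability proportional to $2^{|\sigma|}(|\sigma|-1)!$. Each block receives an independent draw from $\nu_k$, and $\omega^i$ is the draw of the block containing $i$. There are at most $2^{j-1}j!$ ordered partitions, so $2\sum_\sigma2^{|\sigma|}(|\sigma|-1)!\le4^jj!$. Since $|t_k|\le2$ and $|\rho_k|\le2$, we obtain
\begin{equation}\label{cumrep}
 \partial_{g^1}\cdots\partial_{g^j}\Lambda(h)=4^jj!\int\gamma(\omega)\prod_{i=1}^j\bar g^i_k(\omega^i)\,\pi^{(j)}(d\omega),
\end{equation}
where $|\gamma|\le1$ and $\gamma$ does not depend on the $g^i$. The $L^2(\pi^{(j)})$ norm of $\bar g_k(\omega^i)$ is $\|g\|_\nu$. The vectors $v_i=A_0^{-1/2}\bar\phi_k(\omega^i)$ satisfy $\|v_i\|\le2\sqrt\epsilon$ and $\int v_iv_i^Td\pi^{(j)}=I-A_0^{-1}\preceq I$. The derivative in $t$ of the left side of \eqref{cumrep} has a representation of the same form with the extra factor $1\{k=K\}$, whose $L^2$ norm is one.

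\emph{Differentiating a graph.} By the product rule, a derivative of $\val(G)$ falls on a vertex or on an edge. At a vertex, $\partial_g$ adds the argument $g$ to the cumulant. On an edge, the identity
\begin{equation}\label{subdiv}
 \partial(-A^{-1})=(-A^{-1})(\partial\kappa_2)(-A^{-1})
\end{equation}
subdivides the edge by a new vertex carrying $\partial\kappa_2$. Neither operation changes $L$ or creates a bridge. Thus $\partial_g\partial_{g'}\val(G)$ is a sum of at most $(\nv+\ned+2)^2$ terms. By \eqref{cumrep}, each is a multiple of an integral as in Lemma \ref{graph}, with at most $\ned+2$ edges and with $F,F'$ given by $\bar g,\bar g'$. The multiple is the product of the factors $4^jj!$ over the vertices. As $\nv\le2L$ and $\ned\le3L$, it is at most $C^L\prod_aj_a!$, where the $j_a$ are the original degrees. Hence
\[
 |\partial_g\partial_{g'}\val(G)|\le(C\epsilon)^L\|g\|_\nu\|g'\|_\nu\prod_aj_a! .
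\]
The same bound without the two norms holds for $\partial_t\val(G)$. Here we take $b=b'$ to be the differentiated vertex and $F=F'=1\{k=K\}$.

\emph{Counting.} The factorials $j_a!$ cancel those in \eqref{GammaL}. For given $\nv$, and so given $\ned=\nv+L-1$, there are at most $4^{\ned}$ degree sequences, each with at most $2^{\ned}\ned!$ pairings. Also $\ned!/\nv!\le2^{\ned}(L-1)!$. Summing over $\nv\le2L$ proves both bounds for $L\ge2$. For $L=1$ we have $\partial\Gamma_1=\frac12\operatorname{tr}(-A^{-1}\partial\kappa_2)$. This is half the value of a single vertex with a loop, and the same argument applies to it and to its derivative.
\end{proof}

\subsection{The Classical Expansion}\label{app_loop}

Lemma \ref{loop} combines Laplace's method with three standard identities of formal power series, all proved in \cite[Chapter 3]{Etingof}. First, the logarithm of a perturbed Gaussian integral is the sum over connected graphs. Second, the critical value of a perturbed quadratic form is the sum over trees. Third, the sum over connected graphs equals the sum over trees whose vertices are sums of bridgeless graphs. In each, a graph is weighted by the reciprocal of its number of automorphisms, which is the weighting in \eqref{GammaL}. We spell out how they apply.

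\begin{proof}[Proof of Lemma \ref{loop}]
Put $z=1/n$, and let $\lambda_*$ minimize $\Gamma^{0,t}(\lambda)-\lambda\cdot y$. The moment generating function of $q_{n,t}$ is the entire function $e^{n\Gamma^{0,t}}$. Tilting by $\lambda_*$ and inverting the Fourier transform gives
\[
 q_{n,t}(ny)=(2\pi)^{-N}\int_{\R^N}e^{n\Gamma^{0,t}(\lambda_*+i\xi)}\,e^{-n(\lambda_*+i\xi)\cdot y}\,d\xi .
\]
Because of the normal summands, the modulus of the integrand is at most $\exp(nW^{0,t}(y)-n\|\xi\|^2/2)$. So only a neighbourhood of $\xi=0$ contributes to the asymptotic expansion. There the exponent is
\[
 n\Big[W^{0,t}(y)-\frac12\xi^TA\xi+\sum_{j\ge3}\frac1{j!}\kappa_j[(i\xi)^{\otimes j}]\Big],
\]
with all coefficients evaluated at the field $\lambda_*\cdot\phi$. Under the Gaussian factor, the second moment matrix of $i\xi$ is $-zA^{-1}$. A connected graph therefore carries the factor $z^{\ned-\nv}=z^{L-1}$. Laplace's method and the first identity give
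\begin{equation}\label{connected}
 z\log\big[(2\pi n)^{N/2}q_{n,t}(ny)\big]=W^{0,t}(y)+z\Gamma_1+\sum_{L=2}^mz^L\widetilde\Gamma_L+O(z^{m+1}),
\end{equation}
where $\widetilde\Gamma_L$ is the sum \eqref{GammaL} with bridges allowed. The remainder is uniform, since $A\succeq I$ and the exponent is analytic and bounded in a fixed complex neighbourhood of $\xi=0$, after division by $n$, for $t\in[0,1]$ and $y$ in a compact set.

On the other hand, write
\[
 \Gamma^{z,t}(\lambda_*+u)-(\lambda_*+u)\cdot y=W^{0,t}(y)+\sum_{L=1}^mz^L\Gamma_L+\frac12u^TAu+U(u),
\]
so that $U(0)=0$ and $\nabla^jU(0)=1\{j\ge3\}\kappa_j+\sum_{L=1}^mz^L\nabla_\lambda^j\Gamma_L$ for $j\ge1$. By the second identity, the Taylor series in $z$ of the minimum of $\frac12u^TAu+U(u)$ is the sum over trees with at least one edge, with $-A^{-1}$ on the edges and $\nabla^jU(0)$ at the vertices of degree $j$. By the product rule and \eqref{subdiv}, $\nabla^j_\lambda\Gamma_L$ is the sum over connected bridgeless graphs with $L$ independent cycles and $j$ numbered free half-edges, in which every vertex has at least three half-edges.

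Cutting all the bridges of a connected graph displays it in exactly one way as a tree of such pieces and single vertices, and $L$ is additive over the pieces. This is the third identity. It shows that the trees supply precisely the graphs in \eqref{connected} that have a bridge. Hence the Taylor polynomial of degree $m$ of $z\mapsto W^{z,t}(y)$ is the polynomial in \eqref{connected}. By \eqref{hess} and the implicit function theorem, $W^{z,t}(y)$ is smooth in $(z,t,y)$, so its Taylor remainder is also uniformly $O(z^{m+1})$. Multiplying by $n$ completes the proof.
\end{proof}

\subsection{Proof of the Risk Bound}\label{app_risk}

The statistical argument is the standard one for Ces\`aro averages of posterior means \cite{Barron87,Catoni}, combined with approximation by random sampling \cite{Barron93}. Risk bounds for the discrete prior were obtained earlier in \cite{McD}.

\begin{proof}[Proof of Theorem \ref{risk}]
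The operation count follows from $K^2=O(N\log N)$ and the cost of a Gibbs step. Let $\mu_n$ be the posterior mean of $f_\theta$ given the first $n$ observations, and let $\bar\mu=(N+1)^{-1}\sum_{n=0}^N\mu_n$. Adjoin an independent observation $(x_{N+1},y_{N+1})$. Let $Z_n$ be the normalizing constant of \eqref{post} for the first $n$ observations. The function $u\mapsto e^{-\beta u^2/2}$ is concave on $[-B,B]$, so
\[
 Z_{n+1}/Z_n\le\exp\Big(-\frac\beta2\big(y_{n+1}-\mu_n(x_{n+1})\big)^2\Big).
\]
Multiply these inequalities. For any fixed distribution $Q$ of $\theta$, the variational inequality for relative entropy gives
\[
 \frac\beta2\sum_{n=0}^N\big(y_{n+1}-\mu_n(x_{n+1})\big)^2\le-\log Z_{N+1}\le\frac\beta2E_Q\sum_{i=1}^{N+1}\big(y_i-f_\theta(x_i)\big)^2+D(Q\|P_0).
\]
Take expectations, cancel the noise variance, and use convexity of the squared norm to obtain
\begin{equation}\label{resolv}
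 E\|\bar\mu-f\|^2\le E_Q\|f_\theta-f\|^2+\frac{2B^2D(Q\|P_0)}{N+1}.
\end{equation}
Every $Q$ has $D(Q\|P_0)\le K\log(2|S|)$.

By continuity we may assume $\tilde f(x)=VE[s\,\psi(w\cdot x)]$ for a random sign $s$ and a random $w$ with $\|w\|_1\le1$. Given $(s,w)$, let $\tilde w\in S$ be the average of $M$ independent vectors, each equal to $\operatorname{sign}(w_j)e_j$ with probability $|w_j|$ and to zero with the remaining probability. Then $\tilde w\cdot x$ has conditional mean $w\cdot x$ and conditional variance at most $1/M$. By Taylor's theorem, $VE[s\,\psi(\tilde w\cdot x)]$ is within $a_2V/(2M)$ of $\tilde f(x)$. If $w$ already lies in $S$, take $\tilde w=w$ instead. Let the neurons under $Q$ be independent copies of $(sV/K,\tilde w)$. Separating bias and variance,
\[
 E_Q\|f_\theta-f\|^2\le\Big(\|\tilde f-f\|+\frac{a_2V}{2M}\Big)^2+\frac{B^2}K .
\]

Finally, Theorem \ref{main} applies to each of the $N+1$ posteriors, and each run ends within $1/K$ of its target in total variation. Given the data, $\hat f$ is thus an average of $K$ iid functions bounded by $a_0V$, whose mean is uniformly within $2B/K$ of $\bar\mu$. Hence $E\|\hat f-f\|^2\le E\|\bar\mu-f\|^2+5B^2/K$. Combine this with \eqref{resolv} and the choice of $K$.
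\end{proof}

\subsection{Proof of Hardness Below the Threshold}\label{app_hard}

\begin{proof}[Proof of Theorem \ref{hard}]
Exact cover is NP-complete \cite{Karp}. It asks, given $\mathbf B\in\{0,1\}^{n\times n}$, whether $\mathbf Bz=\one$ has a solution $z\in\{0,1\}^n$. By repeating rows and adding zero columns, we may assume that $n$ is a large power of two. Put
\[
 J(u)=\|u-\tfrac12\one\|^2+\|\mathbf Bu-\one\|^2 .
\]
On $\Z^n$, we have $J=n/4$ at solutions and $J\ge n/4+1$ elsewhere. The function $\sqrt J$ is $2n$-Lipschitz on $\R^n$.

\emph{The data.} Set
\[
 r=n^{14},\quad d=nr,\quad K=d^{10},\quad \tau=\frac{60}{\log_2r},\quad R=\Big\lfloor\frac{\tau r}{2n^3}\Big\rfloor,\quad \beta=\frac{\tau K^2}{Rd}.
\]
Split the $d$ coordinates into $n$ blocks of size $r$, with indicator vectors $\one_a$. Let $H_n$ and $H_r$ be the Sylvester Hadamard matrices, and let $H_r'$ be $H_r$ without its row of ones. There are three kinds of observation:
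\begin{itemize}
\item each row of $H_n\otimes H_r'$, repeated $R$ times, with response $0$;
\item each $\one_a$, with response $r/(2K)$;
\item for each row $i$ of $\mathbf B$, the input $\sum_a\mathbf B_{ia}\one_a$, with response $r/K$.
\end{itemize}
Then $N=Rn(r-1)+2n\le Rd$, so $\beta N/K^2\le\tau\le500/\log K$. Repeating every observation $\lceil\beta\rceil$ times and dividing $\beta$ by that number changes neither $\beta N$ nor the posterior, and makes the gain at most one. In either form the instance has size polynomial in $n$.

All inputs have entries in $\{-1,0,1\}$, where $\psi$ is the identity. Hence $f_\theta(x)=x\cdot s/K$, with $s=\sum_kw_k\in\Z^d$. Let $s_a$ be block $a$ of $s$, and let $u_a$ be the mean of its entries. Since $H_r'^TH_r'=rI-\one\one^T$,
\[
 \beta\ell=\frac\tau2\sum_a\|s_a-u_a\one\|^2+\gamma J(u),\qquad \gamma=\frac{\tau r}{2Rn}\in[n^2,2n^2].
\]

\emph{The prior is flat near the origin.} The prior probability of $s$ is
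\[
 p(s)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\chi(\xi)^K\cos(\xi\cdot s)\,d\xi,\qquad \chi(\xi)=\frac{1+2\sum_j\cos\xi_j}{2d+1}.
\]
As $K$ is even, $p(s)\le p(0)$, and so $p(0)\ge(2K+1)^{-d}$. We have $1-\chi\ge4\|\xi\|^2/(\pi^2(2d+1))$ and $1+\chi\ge2/(2d+1)$. Thus $\chi^K\le e^{-d^3/8}$ when $\|\xi\|\ge d^{-3}$, which is negligible compared with $p(0)$. On the remaining set, $|\xi\cdot s|\le1/d$ whenever $\|s\|\le d^2$. Therefore
\begin{equation}\label{flat}
 p(s)\ge p(0)/2\qquad\text{for }\|s\|\le d^2 .
\end{equation}

\emph{An upper bound away from solutions.} Let $\vartheta(v)=\sum_{j\in\Z}e^{-\tau(j-v)^2/2}$ and $\rho=e^{-2\pi^2/\tau}$, so that $\rho\ge r^{-1/2}$. Poisson summation and the Jacobi triple product give
\begin{equation}\label{theta}
 \frac{\vartheta(v)}{\vartheta(0)}=\prod_{l\ge1}\Big(1-\frac{4\rho^{2l-1}\sin^2\pi v}{(1+\rho^{2l-1})^2}\Big)\le1-\rho\sin^2\pi v\le e^{-4\rho\operatorname{dist}(v,\Z)^2}.
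\end{equation}
Let $\mathcal M(u)$ be the sum of $p(s)e^{-\beta\ell}$ over all $s$ with block means $u$, divided by $p(0)\vartheta(0)^d$. The posterior probability of $u$ is proportional to $\mathcal M(u)$. Let $z$ be an integer point nearest to $u$. Using $p(s)\le p(0)$ and extending the sum to all $s\in\Z^d$ with $u$ held fixed,
\[
 \mathcal M(u)\le\exp\big(-\gamma J(u)-4\sqrt r\,\|u-z\|^2\big).
\]
Suppose $z$ is not a solution. If $J(u)<n/4+1/2$, then $\sqrt{J(z)}-\sqrt{J(u)}\ge1/(4\sqrt n)$. It follows that $\|u-z\|\ge n^{-3/2}/8$, and so $4\sqrt r\|u-z\|^2\ge n^4/16\ge\gamma(n/4+1/2)$. In every case, therefore,
\begin{equation}\label{bad}
 \mathcal M(u)\le e^{-\gamma(n/4+1/2)} .
\end{equation}

\emph{A lower bound at a solution.} Let $\zeta_1,\dots,\zeta_r$ be iid integers with probabilities $e^{-\tau j^2/2}/\vartheta(0)$. By \eqref{theta}, $E[e^{v\zeta_1}]=e^{v^2/(2\tau)}\vartheta(v/\tau)/\vartheta(0)\le e^{v^2/(2\tau)}$. So $\max_j|\zeta_j|\le r$ except with probability at most $2re^{-\tau r^2/2}$. The sum of the $\zeta_j$ has a non-negative characteristic function, so its most likely value is zero. It follows that
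\[
 \Pr\Big(\sum_j\zeta_j=0,\ \max_j|\zeta_j|\le r\Big)\ge\frac1{3r^2}
\]
for large $n$. If $z^*$ is a solution, consider the vectors $s$ with blocks $z_a^*\one+\zeta$, where each block uses its own $\zeta$ from this event. They satisfy $\|s\|\le d^2$, so \eqref{flat} gives
\begin{equation}\label{good}
 \mathcal M(z^*)\ge\tfrac12(3r^2)^{-n}e^{-\gamma n/4}.
\end{equation}

There are at most $(2K+1)^n$ possible values of $u$. If a solution exists, \eqref{bad} and \eqref{good} show that the posterior probability that rounding $u$ fails to produce a solution is at most
\[
 2\big(3r^2(2K+1)\big)^ne^{-n^2/2},
\]
which tends to zero. A sample within total variation $1/4$ of the posterior therefore yields a solution with probability at least $1/2$. Solutions can be checked in polynomial time, so exact cover is in $\mathrm{RP}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AJKPV} N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong, Entropic independence: optimal mixing of down-up random walks. In \emph{Proc. STOC}, 2022.

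\bibitem{AKV} N. Anari, F. Koehler and T.-D. Vuong, Trickle-down in localization schemes and applications. 2024, arXiv:2407.16104.

\bibitem{ALO} N. Anari, K. Liu and S. Oveis Gharan, Spectral independence in high-dimensional expanders and applications to the hardcore model. In \emph{Proc. FOCS}, 2020.

\bibitem{Barron87} A. R. Barron, Are Bayes rules consistent in information? In \emph{Open Problems in Communication and Computation}, Springer, 1987.

\bibitem{Barron93} A. R. Barron, Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Trans. Inform. Theory} \textbf{39} (1993), 930--945.

\bibitem{BCDD} A. R. Barron, A. Cohen, W. Dahmen and R. A. DeVore, Approximation and learning by greedy algorithms. \emph{Ann. Statist.} \textbf{36} (2008), 64--94.

\bibitem{BK19} A. R. Barron and J. M. Klusowski, Complexity, statistical risk, and metric entropy of deep nets using total path variation. 2019, arXiv:1902.00800.

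\bibitem{BB} R. Bauerschmidt and T. Bodineau, A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} \textbf{276} (2019), 2582--2588.

\bibitem{Catoni} O. Catoni, \emph{Statistical Learning Theory and Stochastic Optimization}. Lecture Notes in Math. 1851, Springer, 2004.

\bibitem{CNZ} S. Chewi, A. Nitanda and M. S. Zhang, Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy. 2024, arXiv:2409.10440.

\bibitem{Daniels} H. E. Daniels, Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.} \textbf{25} (1954), 631--650.

\bibitem{EKZ} R. Eldan, F. Koehler and O. Zeitouni, A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} \textbf{182} (2022), 1035--1051.

\bibitem{Etingof} P. Etingof, \emph{Mathematical Ideas and Notions of Quantum Field Theory}. Lecture notes for MIT course 18.238, 2023.

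\bibitem{GKKT} S. Goel, V. Kanade, A. Klivans and J. Thaler, Reliably learning the ReLU in polynomial time. In \emph{Proc. COLT}, 2017.

\bibitem{GM} M. G\"opfert and G. Mack, Proof of confinement of static quarks in 3-dimensional $U(1)$ lattice gauge theory for all values of the coupling constant. \emph{Comm. Math. Phys.} \textbf{82} (1982), 545--606.

\bibitem{GSZ} H. Guo, D. A. Spielman and X. Zhang, Subgaussian vector balancing by an Ising model. 2026, arXiv:2610.18639.

\bibitem{Haagerup} U. Haagerup, A new upper bound for the complex Grothendieck constant. \emph{Israel J. Math.} \textbf{60} (1987), 199--224.

\bibitem{Hron} J. Hron, R. Novak, J. Pennington and J. Sohl-Dickstein, Wide Bayesian neural networks have a simple weight posterior: theory and accelerated sampling. In \emph{Proc. ICML}, 2022.

\bibitem{Jackiw} R. Jackiw, Functional evaluation of the effective potential. \emph{Phys. Rev. D} \textbf{9} (1974), 1686--1701.

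\bibitem{Jones} L. K. Jones, A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training. \emph{Ann. Statist.} \textbf{20} (1992), 608--613.

\bibitem{Karp} R. M. Karp, Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, 1972.

\bibitem{Kats} A. Katsevich, Saddle point approximation and central limit theorem for densities in high dimensions. 2025, arXiv:2510.21545.

\bibitem{KLR} F. Koehler, H. Lee and A. Risteski, Sampling approximately low-rank Ising models: MCMC meets variational methods. In \emph{Proc. COLT}, 2022.

\bibitem{McD} C. McDonald, Ph.D. thesis, Yale University, 2025.

\bibitem{MB} C. McDonald and A. R. Barron, Rapid Bayesian computation and estimation for neural networks via log-concave coupling. 2024, arXiv:2411.17667.

\bibitem{MS} D. Mikulincer and Y. Sohn, Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation. 2025, arXiv:2512.22803.

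\bibitem{MiSp} J. A. Mingo and R. Speicher, Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.} \textbf{262} (2012), 2272--2288.

\bibitem{Plefka} T. Plefka, Convergence condition of the TAP equation for the infinite-ranged Ising spin glass model. \emph{J. Phys. A} \textbf{15} (1982), 1971--1978.

\bibitem{TJB} N. Tiwary, M. Jhajharia and A. Banerjee, Width improves posterior sampling in Bayesian neural networks. 2026, arXiv:2611.38578.

\bibitem{Wang} S. Wang, Uniform log-Sobolev inequalities for mean field particles with flat-convex energy. 2024, arXiv:2408.03283.

\end{thebibliography}
\end{document}
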